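\documentclass[11pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{fullpage}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\1{\mathbf{1}}
\def\hG{\hat{\Gamma}}
\def\Reg{\mathrm{Reg}}
\def\eps{\varepsilon}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Optimal regret in online control with unknown dynamics and adversarial disturbances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the online control of an unknown linear system with adversarial disturbances and convex costs. For this problem, posed by \citet{HKS}, the known bounds on the minimax regret over $T$ rounds are of order $\sqrt{T}$ from below and $T^{2/3}$ from above. We close the gap up to logarithmic factors. The minimax regret is of order $T^{2/3}$ for general convex costs and $T^{3/5}$ for smooth convex costs. More generally, it is of order $T^{(2+\alpha)/(3+2\alpha)}$ when the gradients of the costs are $\alpha$-H\"older. The upper bound is attained in polynomial time, also under partial observation. Our controller treats the system as a regression with constant coefficients and a time-varying intercept, and removes the intercept by partial regression on slow random changes of policy. The lower bound holds for a fully observed, controllable system of dimension two and a single known cost. In the smooth case, this cost can be a quadratic polynomial.
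\end{abstract}

\section{Introduction}
The control of linear systems without a probabilistic model for the noise has been an active subject since the work of \citet{ABHKS}. The system is
\begin{equation}\label{system}
x_{t+1}=Ax_t+Bu_t+w_t,\quad y_t=Hx_t+e_t,\quad 1\leq t\leq T,\quad x_1=0,
\end{equation}
where $(w_t)$ and $(e_t)$ are arbitrary bounded sequences. At time $t$, a learner observes $y_t$, chooses a control $u_t$ and pays $c_t(y_t,u_t)$. The convex function $c_t$ is then revealed. The regret is the difference between the total cost of the learner and that of the best stabilizing linear controller in hindsight. When the matrices are known, its optimal order is $\sqrt{T}$, up to logarithmic factors. See \citet{HS} for an account of the field.

For unknown matrices, \citet{HKS} obtained a regret of order $T^{2/3}$. Their result was extended to partial observation by \citet{SSH}, and to the case where no stabilizing controller is given by \citet{CH}. The rate $\sqrt{T}$ has been reached under two kinds of additional assumptions. The first is that the costs are strongly convex and smooth \citep{Sim}. The second is that the noise is i.i.d., with a fixed convex cost \citep{PH} or with adversarial convex costs \citep{CCK22}. The available lower bounds come from the stochastic linear quadratic problem and are of order $\sqrt{T}$ \citep{SF,CCK20}. To our knowledge, the optimal rate in the original problem has remained open, and no exponent below $2/3$ was known for smooth convex costs.

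In this paper, we determine the optimal rate. Let $\alpha\in[0,1]$ be the H\"older exponent of the gradients of the costs, where $\alpha=0$ means that no smoothness is assumed. Up to logarithmic factors, the minimax regret is
\begin{equation}\label{rate}
r_T=T^{\frac{2+\alpha}{3+2\alpha}}.
\end{equation}
Hence the exponent $2/3$ cannot be improved for general convex costs. For smooth costs it can be improved to $3/5$, but not further. In particular, with unknown dynamics, adversarial disturbances are harder than i.i.d. ones by a power of $T$.

Our starting point is the treatment by \citet{Tru} of regression models in which some coefficients are constant and the others vary with time. Following \citet{Rob}, he removes the time-varying part by replacing the regressors of interest with their residuals at each date. The resulting equations are pooled over time before they are solved, which is more efficient than averaging local estimates. The output of (\ref{system}) follows a model of this type: it is a linear function of the past controls, with constant coefficients, plus a time-varying intercept. Only the residual variation of the control is informative about the coefficients. The new difficulty is that the learner has to create this variation and pay for it. We change the policy at random once every $k$ steps or so, and we spread each change over $k$ steps. The estimation error then costs about $\sqrt{kT}$ and the changes cost about $Tk^{-1-\alpha}$. Balancing the two terms gives (\ref{rate}).

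Several other ingredients are borrowed. Centering a treatment at its conditional mean goes back to \citet{RMN}. It is used in bandit problems with a time-varying intercept by \citet{GTMK}, \citet{KWS} and \citet{Kim}. A semiparametric view of system identification is taken by \citet{SBR}. We parametrize controllers as in \citet{SSH}. The use of finitely many optimistic models follows \citet{DHK} and \citet{CCK22}. The principle that such a model either predicts its own performance or reveals a new direction appears in \citet{Jiang}, and determinant doubling comes from \citet{APS}. Our lower bound uses the Gaussian process introduced by \citet{DDKP} for bandits with switching costs. For $\alpha=0$, it is an adaptation of their argument to linear systems. The slow changes of policy, the estimating equations built on them and the exponents for $\alpha>0$ appear to be new.

We do not try to find the exact logarithmic factors or the dependence on the dimension. As in \citet{HKS}, the disturbances and the costs are fixed before the learner randomizes.

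Section 2 gives the assumptions, the controller and its regret bound. Section 3 is devoted to the lower bound. The proofs of the two theorems are in Section 4.

\section{Semiparametric estimation and control of an unknown linear system}
We consider (\ref{system}) with $u_t\in\R^{d_u}$ and $y_t\in\R^{d_y}$. The sequences $(w_t)$, $(e_t)$ and $(c_t)$ are deterministic. We write $|\cdot|$ for the Euclidean norm and the associated operator norm, $|\cdot|_F$ for the Frobenius norm, and a prime for transposition. The learner knows $T$ and three constants $\kappa\geq1$, $\rho\in(0,1)$, $\alpha\in[0,1]$ for which the following conditions hold.

\begin{description}
\item[A1] The norms of $B$, $H$, $w_t$ and $e_t$ are at most $\kappa$, and $|A^i|\leq\kappa\rho^i$ for $i\geq0$.
\item[A2] Each $c_t$ is convex, and its subgradients at a point $\zeta$ have norm at most $\kappa(1+|\zeta|)$.
\item[A3] If $\alpha>0$, each $c_t$ is differentiable and $|\nabla c_t(\zeta+r)-\nabla c_t(\zeta)|\leq\kappa\left(|r|^{\alpha}+|r|\right)$ for all $\zeta,r$.
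\end{description}

Let $\Pi$ be the set of linear controllers
$$s_{t+1}=A_{\pi}s_t+B_{\pi}y_t,\quad u_t=H_{\pi}s_t+K_{\pi}y_t,\quad s_1=0,$$
of any internal dimension, such that $|B_\pi|,|H_\pi|,|K_\pi|\leq\kappa$ and
$$|\mathcal{A}_\pi^i|\leq\kappa\rho^i\ \mbox{ for }i\geq0,\quad\mbox{where }\mathcal{A}_\pi=\begin{pmatrix}A+BK_\pi H&BH_\pi\\ B_\pi H&A_\pi\end{pmatrix}.$$
Static feedbacks $u_t=K_\pi y_t$ correspond to internal dimension zero. If $(y_t^\pi,u_t^\pi)$ is the trajectory of (\ref{system}) under $\pi$, the regret is
$$\Reg_T=\sum_{t=1}^Tc_t(y_t,u_t)-\inf_{\pi\in\Pi}\sum_{t=1}^Tc_t(y_t^\pi,u_t^\pi).$$

\paragraph{Notes}
\begin{enumerate}
\item In \citet{HKS}, the state is observed and $A$ may be unstable, but a stabilizing gain $K_0$ is given. Taking $u_t-K_0x_t$ as the new control reduces this case to ours, with other values of $\kappa$ and $\rho$.
\item From now on, $C$ denotes a constant which depends only on $(\kappa,\rho,d_u,d_y)$ and may change from line to line. We assume that $T$ exceeds such a constant. Subtracting a number from each cost, we also assume that $c_t(0)=0$.
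\item When $\alpha=0$, $\nabla c_t$ denotes a measurable choice of subgradient, and gradients of composite functions are defined by the chain rule. For every $\alpha\in[0,1]$, we then have
\begin{equation}\label{taylor}
\left|c_t(\zeta+r)-c_t(\zeta)-\nabla c_t(\zeta)'r\right|\leq C|r|^{1+\alpha}
\end{equation}
when $\zeta$ and $r$ are bounded by a constant. Assumption {\bf A3} is used only through (\ref{taylor}).
\end{enumerate}

All sequences are set to zero for $t\leq0$ in this section. Let $z_t$ be the output of (\ref{system}) when all controls vanish. It is deterministic and $|z_t|\leq Z:=\kappa+\kappa^3/(1-\rho)$. With $G_i=HA^{i-1}B$, we have the regression model
\begin{equation}\label{regression}
y_t=\sum_{i\geq1}G_iu_{t-i}+z_t.
\end{equation}
We set
$$k=\left\lceil T^{\frac{1}{3+2\alpha}}\right\rceil,\quad h=\left\lceil\frac{2\log T}{1-\rho}\right\rceil,\quad D=hd_ud_y,\quad N=2D,\quad\nu=\lceil4D\log_2T\rceil.$$
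Then $\rho^h\leq T^{-2}$, $3h\leq k$, and each of $\sqrt{kT}$, $Tk^{-1-\alpha}$ and $k^2$ is at most $Cr_T$. For a large enough constant $C_0=C_0(\kappa,\rho,d_u,d_y)$, we also set
\begin{equation}\label{tuning}
\beta=C_0r_T\sqrt{\log T},\quad\gamma^2=\left[1+(N+1)\nu\right]\beta^2,\quad\lambda=hDk^2\gamma^2,\quad T_0=\left\lceil\frac{C_0D\lambda\log T}{\beta^2}\right\rceil.
\end{equation}

A \emph{model} is a family $\Gamma=(\Gamma_1,\ldots,\Gamma_h)$ of $d_y\times d_u$ matrices, identified with a vector of $\R^D$. The parameter of interest is $G=(G_1,\ldots,G_h)$. A \emph{response} is a family $M=(M_0,\ldots,M_h)$ of $d_u\times d_y$ matrices. Both act on sequences by convolution, for instance $(\Gamma u)_t=\sum_{i=1}^h\Gamma_iu_{t-i}$. For both, we use the norms $\Vert\Gamma\Vert_1=\sum_i|\Gamma_i|_F$ and $\Vert\Gamma\Vert=(\sum_i|\Gamma_i|_F^2)^{1/2}$. For a positive definite matrix $V$, we write $\Vert\Gamma\Vert_V=\Vert V^{1/2}\Gamma\Vert$. Finally, $\mathcal{M}=\{M:\Vert M\Vert_1\leq R\}$, where $R$ is the constant of Lemma \ref{youla} below.

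\subsection{Simulated trajectories and slow excursions}
Let $(y_t,u_t)$ be the actual trajectory. For a model $\Gamma$ and any control sequence $v$, we define
$$z^\Gamma=y-\Gamma u,\quad\zeta_t[\Gamma,v]=\left(z_t^\Gamma+(\Gamma v)_t,\,v_t\right),\quad c_t[\Gamma,v]=c_t\left(\zeta_t[\Gamma,v]\right).$$
Thus $z^\Gamma$ is the intercept implied by $\Gamma$, and $c_t[\Gamma,v]$ is the cost that $\Gamma$ attributes to $v$. Note that $\zeta_t[\Gamma,u]=(y_t,u_t)$ for every $\Gamma$.

After a pilot phase, the controller works in epochs. We first describe one epoch. It starts with an estimate $\hG$ and a matrix $V\succeq\lambda I_D$, both defined in the next subsection. Let $\Gamma^1,\ldots,\Gamma^N$ be the models
$$\hG\pm\sqrt{D}\,\gamma\,V^{-1/2}\mathbf{e}_i,\quad1\leq i\leq D,$$
where $(\mathbf{e}_i)$ is the canonical basis of $\R^D$. The epoch is divided into consecutive blocks $\mathcal{B}_1,\mathcal{B}_2,\ldots$ of $k$ dates. Block $b$ has responses $M^{1,b},\ldots,M^{N,b}\in\mathcal{M}$ and a probability vector $p_b=(p_b^1,\ldots,p_b^N)$. We denote by $\mathbf{M}^j$ the operator such that $(\mathbf{M}^jx)_t=(M^{j,b}x)_t$ for $t\in\mathcal{B}_b$, and $(\mathbf{M}^jx)_t=0$ before the epoch.

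For a model $\Gamma$, we define the sequence $v^j(\Gamma)$ by
\begin{equation}\label{simul}
v^j(\Gamma)=\mathbf{M}^j\left[z^\Gamma+(\Gamma-\Gamma^j)v^j(\Gamma)\right].
\end{equation}
This is an explicit recursion, because models have no term of lag zero. It gives the controls that the feedback rule $u=\mathbf{M}^j(y-\Gamma^ju)$ would produce if the true model were $\Gamma$. We call this rule \emph{policy $j$}. Next, let $\phi_b(t)=\left(1-\mathrm{dist}(t,\mathcal{B}_b)/k\right)_+$ and
$$\bar{v}_t(\Gamma)=\sum_{j=1}^Np_a^jv_t^j(\Gamma)\ \mbox{ for }t\in\mathcal{B}_a,\quad v_t^{b,j}(\Gamma)=\bar{v}_t(\Gamma)+\phi_b(t)\left[v_t^j(\Gamma)-\bar{v}_t(\Gamma)\right].$$
The sequence $v^{b,j}$ is an \emph{excursion}. It moves from the mixture $\bar v$ to policy $j$ during block $b-1$, follows policy $j$ during block $b$, and returns during block $b+1$. It affects the costs only on $\mathcal{W}_b=\mathcal{B}_{b-1}\cup\cdots\cup\mathcal{B}_{b+2}$. We set
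$$L_b^j(\Gamma)=\sum_{t\in\mathcal{B}_b}c_t\left[\Gamma,v^j(\Gamma)\right],\quad\Phi_b^j(\Gamma)=\sum_{t\in\mathcal{W}_b}\left(c_t\left[\Gamma,v^{b,j}(\Gamma)\right]-c_t\left[\Gamma,\bar{v}(\Gamma)\right]\right).$$

The responses and the weights are updated by \emph{delayed gradient descent}. For convex functions $f_1,f_2,\ldots$ on a compact convex set, and a fixed starting point $\tilde\theta_1$, this is the sequence
\begin{equation}\label{ogd}
\theta_b=\tilde{\theta}_{\max(b-6,1)},\quad\tilde{\theta}_{b+1}=\mathrm{Proj}\left(\tilde{\theta}_b-\mu\nabla f_b(\tilde{\theta}_b)\right),\quad\mu=(kT)^{-1/2}.
\end{equation}
For each $j$, we obtain $(M^{j,b})_b$ by applying (\ref{ogd}) on $\mathcal{M}$ to
$$f_b^j(M)=\sum_{t\in\mathcal{B}_b}c_t\left[\Gamma^j,Mz^{\Gamma^j}\right].$$
We obtain $(p_b)_b$ by applying (\ref{ogd}) on the simplex to $f^0_b(p)=\sum_jp^jL_b^j(\Gamma^j)$. Each policy is therefore trained and evaluated in its own model. The quantities $M^{j,b}$ and $p_b$ use only the data up to the end of block $b-7$.

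It remains to choose the excursions. Let $\chi_1,\chi_2,\ldots$ be independent Bernoulli variables with parameter $1/2$. Let $J_b$ be drawn from $p_b$ by means of an independent uniform variable $U_b$. For $b\geq4$, we set
$$I_b^j=\1\left\{\chi_b=1,\ \chi_{b-1}=\chi_{b-2}=\chi_{b-3}=0,\ J_b=j\right\}.$$
Two selected blocks are at least four apart, so their windows $\mathcal{W}_b$ are disjoint. The control is
\begin{equation}\label{control}
u_t=\bar{v}_t(\hG)+\sum_{b\geq4}\sum_{j=1}^NI_b^j\phi_b(t)\left[v_t^j(\hG)-\bar{v}_t(\hG)\right],
\end{equation}
projected if necessary on the ball of radius $\bar{u}=\max\{\sqrt{d_u},2R(Z+1)\}$. It can be computed as soon as $y_t$ is observed.

\subsection{Estimation of $G$}
In the pilot phase, the controls $u_1,\ldots,u_{T_0+h}$ are independent and uniform on $\{-1,1\}^{d_u}$. The pilot estimate is
$$\check{\Gamma}_i=\frac{1}{T_0}\sum_{t=h+1}^{T_0+h}y_tu_{t-i}',\quad1\leq i\leq h.$$
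Its role is to make second order terms in $\Gamma-G$ negligible. First order terms are handled by partial regression. Within an epoch, the conditional mean of $I_b^j$ given the distant past is $p_b^j/16$. We introduce the residuals $\widetilde{I}_b^j=I_b^j-p_b^j/16$ and, for $n\geq4$, the estimating functions
\begin{equation}\label{scores}
S_n^0(\Gamma)=\sum_{b=4}^n\sum_{j=1}^N\widetilde{I}_b^j\,\Phi_b^j(\Gamma),\qquad S_n^j(\Gamma)=\sum_{b=4}^n\widetilde{I}_b^j\,L_b^j(\Gamma),\quad1\leq j\leq N.
\end{equation}
At $\Gamma=G$, the implied intercept is the deterministic sequence $z$, up to a truncation error. The sums (\ref{scores}) are then centered, whatever this sequence is. Their linearizations are
$$\ell_n^j(\Gamma)=S_n^j(\hG)+\langle a_n^j,\Gamma-\hG\rangle,\quad a_n^j=\nabla S_n^j(\hG),\quad0\leq j\leq N.$$
In every derivative with respect to $\Gamma$, the data, the indicators, the responses, the weights and the models $\Gamma^j$ are held fixed.

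At the end of block $n+2$, for each $n\geq4$, we test whether
\begin{equation}\label{test}
\max_{0\leq j\leq N}\Vert a_n^j\Vert_{V^{-1}}\leq1.
\end{equation}
At the first failure, the $N+1$ affine functions $\ell_n^j$ are stored and a new epoch begins, with new random variables and new gradient descents. At the beginning of each epoch, $\hG$ is the minimizer of
\begin{equation}\label{pooled}
Q(\Gamma)=\lambda\Vert\Gamma-\check{\Gamma}\Vert^2+\sum_{\ell\ \mathrm{stored}}\ell(\Gamma)^2,\quad\mbox{and}\quad V=\lambda I_D+\sum_{\ell\ \mathrm{stored}}\nabla\ell\,\nabla\ell'.
\end{equation}
This completes the definition of the controller.

\begin{theo}\label{upper}
Under assumptions {\bf A1-A3}, the controller above satisfies
$$\Reg_T\leq C\,T^{\frac{2+\alpha}{3+2\alpha}}(\log T)^7$$
with probability at least $1-1/T$. The same bound holds for $\E\,\Reg_T$.
\end{theo}

\paragraph{Notes}
\begin{enumerate}
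\item No controllability or observability condition is needed, and the state dimension does not enter the bound.
\item The controller runs $N+1=O(\log T)$ gradient descents and solves one least squares problem per epoch. The vectors $a_n^j$ are obtained by differentiating the linear recursion (\ref{simul}). The number of operations, including evaluations of $c_t$ and $\nabla c_t$, is polynomial in $T$, $d_u$ and $d_y$.
\item Pooling in (\ref{pooled}) matters. The equations of one epoch need not identify $G$, so there are no local estimates to average. The matrix $V$ plays the role of the integrated information matrix of \citet{Tru}. It need not become large in all directions.
\end{enumerate}

\subsection{Comparison with related methods}
The controllers of \citet{HKS} and \citet{SSH} keep the pilot estimate until the end. A pilot phase of length $T_0$ then gives a bound of order $T_0+T/\sqrt{T_0}$, whence the exponent $2/3$. Under strong convexity and smoothness, \citet{Sim} shows that the estimation error contributes only through its square. Smoothness alone does not have this effect, since a small error in the slope of a nearly flat cost can move its minimizer far away.

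With i.i.d. noise, \citet{PH} and \citet{CCK22} learn the effect of a policy by playing it for a long time. This is not possible in (\ref{regression}), where the effect of a fixed policy can be absorbed in $z_t$. One has to compare policies at nearby dates, hence to switch often. An abrupt switch may have a constant cost even for smooth $c_t$, and balancing $\sqrt{kT}$ with $T/k$ gives $T^{2/3}$ again. Lemma \ref{excursion} shows that our excursions cost only about $k^{-1-\alpha}$ per step. The rest of their cost is paid by Jensen's inequality, because the mixture $\bar v$ does better than the average of the policies.

\section{Optimality of the rate for a two-dimensional system}

\subsection{A system with one unknown coefficient}
Let $\eps\in(0,1/2]$ and $\theta\in\{-\eps,\eps\}$. For a real sequence $(W_t)$, we consider the fully observed system with scalar control
\begin{equation}\label{hard}
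x_{t+1}^{(1)}=u_t+1,\quad x_{t+1}^{(2)}=(1+\theta)x_t^{(1)}+W_t-\theta,\quad x_1=0.
\end{equation}
The disturbance is $w_t=(1,W_t-\theta)'$. The matrix $A$ is nilpotent, and the controllability matrix $(B,AB)$ is $\mathrm{diag}(1,1+\theta)$. The cost is the same at all dates and is known to the learner:
\begin{equation}\label{hardcost}
c(x,u)=x^{(2)}-x^{(1)}+\left|u+1-x^{(1)}\right|^{1+\alpha}+P(u).
\end{equation}
We allow two choices of $P$.
\begin{description}
\item[B1] $\alpha\in[0,1]$ and $P(u)=\left(|u|-1/3\right)_+^2$.
\item[B2] $\alpha=1$ and $P(u)=\frac{3}{2}\eps u^2$, so that $c$ is a convex quadratic polynomial.
\end{description}
Let $\pi_\theta$ be the static feedback $u_t=K_\theta x_t^{(1)}$, with $K_{\eps}=-1/2$ and $K_{-\eps}=1/4$. Its closed-loop matrix $\mathcal{A}$ satisfies $\mathcal{A}^i=K_\theta^{i-1}\mathcal{A}$ for $i\geq1$. If $\max_t|W_t|\leq1$, then {\bf A1-A3} hold and $\pi_\theta\in\Pi$, with $\kappa=10$ and $\rho=1/2$.

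Here it is convenient to set $u_0=-1$, so that $x_t^{(1)}=u_{t-1}+1$ for all $t\geq1$. We denote by $\mathcal{R}_\theta$ the total cost of a control sequence $(u_t)$ minus the total cost of $\pi_\theta$. We also set $m=T-2$,
$$\mathcal{V}_n=\sum_{t=1}^n|u_t-u_{t-1}|\left(|u_t|+|u_{t-1}|\right),\quad\mathcal{V}^*=21\,T\eps^{\frac{1}{1+\alpha}},$$
$$E_\theta=\left\{\mathcal{V}_m\leq\mathcal{V}^*\ \mbox{ and }\ \#\{1\leq t\leq m:\theta u_t<0\}>m/2\right\}.$$
The next result says that a learner with small regret must find the sign of $\theta$ while moving little.

\begin{prop}\label{pathwise}
Assume {\bf B1} or {\bf B2}, and let $\eps\rightarrow0$ with $T\eps^2\rightarrow\infty$. For $T$ large enough and all real sequences $(u_t)$ and $(W_t)$, we have $\mathcal{R}_\theta\geq-\eps T/1000$. Moreover, $\mathcal{R}_\theta\leq\eps T/20$ implies $E_\theta$.
\end{prop}

\paragraph{Proof of Proposition \ref{pathwise}}
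From (\ref{hard}), we have
\begin{equation}\label{obs}
o_t:=x_{t+1}^{(2)}-x_t^{(1)}=\theta u_{t-1}+W_t.
\end{equation}
Hence the total cost equals
$$\sum_{t=1}^{T-1}W_t+\theta\sum_{t=0}^mu_t-u_{T-1}-1+\sum_{t=1}^T\left[|u_t-u_{t-1}|^{1+\alpha}+P(u_t)\right].$$
Let $u^*=-\mathrm{sign}(\theta)/3$ and $\psi(u)=\theta u+P(u)-\theta u^*-P(u^*)$. The controls of $\pi_\theta$ satisfy $u_t-u^*=K_\theta^t(u_0-u^*)$. Its total cost is therefore $\sum_{t<T}W_t+m[\theta u^*+P(u^*)]+O(1)$. Since $P(u)-u\geq-C/\eps$, we get
\begin{equation}\label{excess}
\mathcal{R}_\theta\geq\sum_{t=1}^m\left[\psi(u_t)+|u_t-u_{t-1}|^{1+\alpha}\right]-C/\eps.
\end{equation}
Under {\bf B1}, we have $\theta u+\eps/3\geq-\eps\sqrt{P(u)}\geq-[\eps^2+P(u)]/2$, so that
$$\psi(u)\geq\frac{\eps}{3}\1\{\theta u\geq0\}+\frac{1}{2}P(u)-\frac{\eps^2}{2}.$$
Under {\bf B2}, we have $\psi(u)=\frac{3}{2}\eps(u-u^*)^2\geq\frac{\eps}{6}\1\{\theta u\geq0\}$. Since $\eps^2T+1/\eps=o(\eps T)$, the first assertion follows.

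Now assume that $\mathcal{R}_\theta\leq\eps T/20$. In both cases, (\ref{excess}) shows that $\theta u_t\geq0$ for at most $2T/5<m/2$ dates $t\leq m$, and that $\sum_{t=1}^m|u_t-u_{t-1}|^{1+\alpha}\leq\eps T$.

Under {\bf B1}, we also have $\sum_{t=1}^mP(u_t)\leq\eps T$. Separating the cases $\max(|a|,|b|)\leq1$ and $\max(|a|,|b|)>1$ gives
$$|a-b|(|a|+|b|)\leq2|a-b|+9P(a)+9P(b).$$
By H\"older's inequality, $\mathcal{V}_m\leq2T\eps^{1/(1+\alpha)}+18\eps T+4\leq\mathcal{V}^*$.

Under {\bf B2}, (\ref{excess}) gives $\sum_{t=1}^m(u_t-u^*)^2\leq T/20$, hence $\sum_{t=0}^mu_t^2\leq T$. The Cauchy-Schwarz inequality yields $\mathcal{V}_m\leq2T\sqrt{\eps}\leq\mathcal{V}^*$. $\square$

\subsection{Gaussian disturbances and residual information}
We now draw the intercept in (\ref{obs}) from the process of \citet{DDKP}. For $t\geq1$, let $t^-=t-2^i$, where $2^i$ is the largest power of two dividing $t$. We set
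$$W_0=0,\quad W_t=W_{t^-}+\sigma\xi_t,\quad\sigma=\frac{1}{4\log T},$$
where the $\xi_t$ are i.i.d. standard Gaussian variables, independent of the randomization of the learner. If the learner is defined only for bounded disturbances, we extend it arbitrarily. Let $\P_\theta$ be the resulting law.

\begin{prop}\label{information}
For every learner,
$$\P_{\eps}(E_{\eps})+\P_{-\eps}(E_{-\eps})\leq1+\frac{\eps}{\sigma}\sqrt{2(1+\log_2T)(1+\mathcal{V}^*)}.$$
\end{prop}

\paragraph{Proof of Proposition \ref{information}}
We condition on the randomization of the learner. Then $u_t$ is a function of $o_1,\ldots,o_{t-1}$ which does not depend on $\theta$. Set $a_0=o_0=0$ and $a_t=u_{t-1}$ for $t\geq1$. Equation (\ref{obs}) becomes a regression on the residuals $a_t-a_{t^-}$:
$$o_t-o_{t^-}=\theta\left(a_t-a_{t^-}\right)+\sigma\xi_t.$$
Let $\tau$ be the first $n\leq m$ such that $\mathcal{V}_n>\mathcal{V}^*$, with $\tau=m$ if there is none. It is a stopping time and $\mathcal{V}_{\tau-1}\leq\mathcal{V}^*$. By the chain rule, the Kullback-Leibler divergence between the two laws of $(o_1,\ldots,o_\tau)$ is
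$$\mathrm{KL}=\frac{2\eps^2}{\sigma^2}\,\E_{\eps}\sum_{t=1}^\tau\left(a_t-a_{t^-}\right)^2.$$
The function $s(a)=a|a|$ satisfies $\frac12(a-b)^2\leq|s(a)-s(b)|\leq|a-b|(|a|+|b|)$. Hence
$$\left(a_t-a_{t^-}\right)^2\leq2\sum_{t^-<l\leq t}|a_l-a_{l-1}|\left(|a_l|+|a_{l-1}|\right).$$
The intervals $(t^-,t]$ of a given length are disjoint, and there are at most $1+\log_2T$ lengths. Therefore
$$\sum_{t=1}^\tau\left(a_t-a_{t^-}\right)^2\leq2(1+\log_2T)(1+\mathcal{V}_{\tau-1}).$$
The events $E_{\eps}$ and $E_{-\eps}$ are disjoint. They are determined by $(o_1,\ldots,o_\tau)$, because $\mathcal{V}_m\leq\mathcal{V}^*$ is equivalent to $\mathcal{V}_\tau\leq\mathcal{V}^*$ and implies $\tau=m$. By Pinsker's inequality, $\P_{\eps}(E_{\eps})+\P_{-\eps}(E_{-\eps})\leq1+\sqrt{\mathrm{KL}/2}$. $\square$

\bigskip
The two propositions lead to the lower bound.

\begin{theo}\label{lower}
Assume {\bf B1} or {\bf B2}, and let $\eps=c_0\left(T\log^3T\right)^{-\frac{1+\alpha}{3+2\alpha}}$, where $c_0>0$ is a small enough absolute constant. For $T$ large enough and every randomized learner, there exist $\theta\in\{-\eps,\eps\}$ and a deterministic sequence $(W_t)$ in $[-1,1]$ such that
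$$\E\,\Reg_T\geq\E\,\mathcal{R}_\theta\geq\frac{\eps T}{100}\geq\frac{c_0}{100}\,T^{\frac{2+\alpha}{3+2\alpha}}(\log T)^{-6/5}.$$
\end{theo}

Adding idle inputs and outputs to (\ref{hard}) does not change the problem. Theorems \ref{upper} and \ref{lower} thus give the following result.

\begin{cor}\label{minimax}
Let $\kappa\geq10$, $\rho\in[1/2,1)$, $d_u\geq1$, $d_y\geq2$ and $\alpha\in[0,1]$. For $T$ large enough,
$$C^{-1}r_T(\log T)^{-6/5}\leq\inf\sup\E\,\Reg_T\leq Cr_T(\log T)^7,$$
where the infimum is over all learners and the supremum is over all systems, disturbances and costs satisfying {\bf A1-A3}.
\end{cor}

\paragraph{Notes}
\begin{enumerate}
\item The lower bound uses only two static feedbacks, and a system which is stable, controllable and fully observed. It therefore applies to the setting of \citet{HKS}.
\item Case {\bf B2} shows that derivatives of higher order do not reduce the exponent below $3/5$. It also shows that strong convexity cannot be dropped from the result of \citet{Sim}.
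\item The costs are sometimes required to be nonnegative. One can replace $x^{(2)}-x^{(1)}$ in (\ref{hardcost}) by $g(x^{(2)}-x^{(1)})$, where $g$ is smooth, convex, bounded from below and equal to the identity on $[-3,\infty)$, and then add a constant. The substitution leaves the cost of $\pi_\theta$ unchanged and can only increase that of the learner.
\end{enumerate}

\section{Proofs of Theorem \ref{upper} and Theorem \ref{lower}}

\subsection{Preliminary results for the proof of Theorem \ref{upper}}
We say that an epoch is \emph{valid} if $\Vert G-\hG\Vert_V\leq\gamma$. This property is determined at the beginning of the epoch. We denote by $\mathcal{K}$ the convex hull of $\Gamma^1,\ldots,\Gamma^N$, and we set $\delta=N\sqrt{k/T}$. Then $T\delta\leq CNr_T$. In this subsection, the constants $C$ do not depend on $C_0$.

\begin{lem}\label{bounds}
In a valid epoch, the following properties hold for every outcome of the randomization.
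\begin{enumerate}
\item The set $\mathcal{K}$ contains $\hG$ and $G$, and its diameter for $\Vert\cdot\Vert_1$ is at most $2/k$. The projection after (\ref{control}) is never active.
\item Let $v(\Gamma)$ be one of the sequences $v^j(\Gamma)$, $\bar{v}(\Gamma)$, $v^{b,j}(\Gamma)$ or $Mz^\Gamma$ with $M\in\mathcal{M}$. Let $F(\Gamma)=c_t[\Gamma,v(\Gamma)]$. For $\Gamma,\widetilde{\Gamma}\in\mathcal{K}$, we have
$$\left|\zeta_t[\Gamma,v(\Gamma)]\right|+|F(\Gamma)|\leq C,\quad|F(\widetilde{\Gamma})-F(\Gamma)|\leq C/k,\quad\Vert\nabla F(\Gamma)\Vert\leq C\sqrt{h},$$
\begin{equation}\label{affine}
\left|F(\widetilde{\Gamma})-F(\Gamma)-\langle\nabla F(\Gamma),\widetilde{\Gamma}-\Gamma\rangle\right|\leq Ck^{-1-\alpha}.
\end{equation}
\item For all $j$, $n$ and $\Gamma\in\mathcal{K}$, we have $|S_n^j(\Gamma)-\ell_n^j(\Gamma)|\leq Cr_T$ and $\Vert a_n^j\Vert\leq C\sqrt{h}\,T$.
\item We have $\Vert M^{j,b+1}-M^{j,b}\Vert_1\leq C\delta$ and $\sum_j|p_{b+1}^j-p_b^j|\leq C\delta$. For $M\in\mathcal{M}$ and a probability vector $\omega$,
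$$\sum_{b=4}^n\sum_{j=1}^Np_b^jL_b^j(\Gamma^j)\leq\sum_{j=1}^N\omega_j\sum_{b=4}^nf_b^j(M)+CNr_T.$$
\end{enumerate}
\end{lem}

\paragraph{Proof of Lemma \ref{bounds}}
\begin{enumerate}
\item The coordinates of $V^{1/2}(G-\hG)$ have absolute values summing to at most $\sqrt{D}\gamma$, so $G\in\mathcal{K}$. Moreover, $\Vert\Gamma^j-\hG\Vert_1\leq\sqrt{hD}\,\gamma/\sqrt{\lambda}=1/k$. All controls have norm at most $\bar{u}$. By (\ref{regression}),
\begin{equation}\label{trunc}
\sup_t|z_t^G-z_t|\leq CT^{-2},
\end{equation}
and $\sup_t|z_t^\Gamma|\leq Z+CT^{-2}+2\bar{u}/k\leq Z+1$ for $\Gamma\in\mathcal{K}$. For the supremum norm on sequences, the operator $\mathbf{M}^j(\Gamma-\Gamma^j)$ has norm at most $2R/k\leq1/2$. Hence
\begin{equation}\label{resolvent}
v^j(\Gamma)=\left[\mathrm{Id}-\mathbf{M}^j(\Gamma-\Gamma^j)\right]^{-1}\mathbf{M}^jz^\Gamma
\end{equation}
is bounded by $2R(Z+1)\leq\bar{u}$. The right-hand side of (\ref{control}) is a convex combination of the $v_t^j(\hG)$, so it obeys the same bound.

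\item The inverse in (\ref{resolvent}) has norm at most $2$ on $\mathcal{K}$. The operator which is inverted and the sequence $z^\Gamma$ are affine in $\Gamma$, with bounded linear parts. Thus $\Gamma\mapsto v^j(\Gamma)$ and its first two derivatives are bounded by $C$ on $\mathcal{K}$, from the norm $\Vert\cdot\Vert_1$ to the supremum norm. The same holds for $\bar{v}$ and $v^{b,j}$, which are convex combinations of the $v^j$ with coefficients free of $\Gamma$, and for $Mz^\Gamma$. Since $\Vert\Gamma\Vert_1\leq C$ on $\mathcal{K}$, it also holds for $\Gamma\mapsto\zeta_t[\Gamma,v(\Gamma)]$. The increment of this last map between $\Gamma$ and $\widetilde{\Gamma}$ is therefore $O(1/k)$, and differs from its linearization by $O(1/k^2)$. We conclude with {\bf A2}, (\ref{taylor}) and the inequality $\Vert\Gamma\Vert_1\leq\sqrt{h}\Vert\Gamma\Vert$.

\item We have $\sum_j|\widetilde{I}_b^j|\leq2$. Hence $S_n^j$ is a linear combination of functions $F$ as in point 2, and the absolute values of its coefficients sum to at most $CT$.

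\item The functions $f_b^j$, $0\leq j\leq N$, are convex with subgradients of norm at most $Ck\sqrt{N}$ on their domains. Lemma \ref{descent} gives the bounds on the increments. It also bounds the regret of each descent by $CN\sqrt{kT}$, and removing the first three blocks changes this by $O(k)$. Comparing $p_b$ with $\omega$ gives
$$\sum_{b=4}^n\sum_jp_b^jL_b^j(\Gamma^j)\leq\sum_j\omega_j\sum_{b=4}^nL_b^j(\Gamma^j)+CNr_T.$$
By (\ref{simul}), $v^j(\Gamma^j)=\mathbf{M}^jz^{\Gamma^j}$. On $\mathcal{B}_{b-1}\cup\mathcal{B}_b$, this sequence is within $C\delta$ of $M^{j,b}z^{\Gamma^j}$. Hence $|L_b^j(\Gamma^j)-f_b^j(M^{j,b})|\leq Ck\delta$. It remains to compare $M^{j,b}$ with $M$ for each $j$. $\square$
\end{enumerate}

The next lemma expresses the orthogonality between the residuals $\widetilde{I}_b^j$ and the intercept.

\begin{lem}\label{orthogonal}
Condition on the history before an epoch, and assume that this epoch is valid. With probability at least $1-T^{-3}$, we have $|\ell_n^j(G)|\leq\beta$ for all $j$ and $n$.
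\end{lem}

\paragraph{Proof of Lemma \ref{orthogonal}}
We may ignore the test (\ref{test}) and let the epoch run until time $T$. This does not alter the quantities computed before its actual end, and Lemma \ref{bounds} still applies. Let $\mathcal{F}_b=\sigma\left(\chi_a,U_a:a\leq b\right)$. By induction, the data up to the end of block $a$ are $\mathcal{F}_{a+1}$-measurable. Because of the delay in (\ref{ogd}), the responses and the weights of all blocks up to $b+2$ are $\mathcal{F}_{b-4}$-measurable. The variables $\chi_{b-3},\ldots,\chi_b,U_b$ are independent of $\mathcal{F}_{b-4}$, so
$$\E\left(\widetilde{I}_b^j\,\big|\,\mathcal{F}_{b-4}\right)=0.$$
Define $L_b^{j*}$ and $\Phi_b^{j*}$ as $L_b^j(G)$ and $\Phi_b^j(G)$, but with $z$ in place of $z^G$, both in (\ref{simul}) and in $\zeta_t[G,\cdot]$. By (\ref{trunc}) and (\ref{resolvent}), this substitution changes $S_n^j(G)$ by at most $C/T$. The sequence $z$ and the costs are deterministic. Hence $L_b^{j*}$ and $\Phi_b^{j*}$ are $\mathcal{F}_{b-4}$-measurable.

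After the substitution, the term of index $b$ in each sum (\ref{scores}) is $\mathcal{F}_b$-measurable, bounded by $Ck$ and centered given $\mathcal{F}_{b-4}$. Splitting according to $b$ modulo $4$, we obtain four martingales with at most $T/k$ increments. Azuma's inequality and a union bound give
$$\max_{j,n}|S_n^j(G)|\leq C\sqrt{kT\log T}$$
with probability at least $1-T^{-3}$. The result follows from point 3 of Lemma \ref{bounds} if $C_0$ is large enough. $\square$

\begin{lem}\label{epochs}
With probability at least $1-1/T$, there are at most $\nu+1$ epochs, all of them are valid, and the conclusion of Lemma \ref{orthogonal} holds in each of them.
\end{lem}

\paragraph{Proof of Lemma \ref{epochs}}
By (\ref{regression}), $\E\check{\Gamma}=G$. The outputs are bounded and $\sum_i|G_i|\leq C$. Hence changing one pilot control changes each entry of $\check{\Gamma}$ by at most $C/T_0$. By McDiarmid's inequality, $\Vert\check{\Gamma}-G\Vert^2\leq CD\log T/T_0$ with probability at least $1-T^{-2}$. For $C_0$ large enough, this implies $\lambda\Vert\check{\Gamma}-G\Vert^2\leq\beta^2$. There are at most $T$ epochs. Thus, with probability at least $1-2T^{-2}$, this inequality holds and so does the conclusion of Lemma \ref{orthogonal} in every valid epoch. We argue by induction on this event.

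Assume that the first $q\geq0$ epochs are valid and have ended with a failure of (\ref{test}). Each failure at least doubles $\det V$, because $\det(V+aa')=(1+\Vert a\Vert^2_{V^{-1}})\det V$. By point 3 of Lemma \ref{bounds},
$$2^q\leq\lambda^{-D}\det V\leq\left(1+\frac{Cq(N+1)hT^2}{\lambda}\right)^D\leq T^{4D}.$$
Hence $q\leq\nu$. At the beginning of the next epoch, $\hG$ minimizes the nonnegative quadratic function $Q$, so
$$\Vert G-\hG\Vert_V^2=Q(G)-Q(\hG)\leq Q(G)\leq\left[1+(N+1)q\right]\beta^2\leq\gamma^2.$$
This epoch is therefore valid. $\square$

\bigskip
We now bound the price of the excursions. We set $\mathcal{T}_n=\mathcal{B}_4\cup\cdots\cup\mathcal{B}_n$.

\begin{lem}\label{excursion}
In a valid epoch containing the blocks $1,\ldots,n+2$, with $n\geq4$, we have
$$\sum_{t\in\mathcal{T}_n}c_t(y_t,u_t)\leq\sum_{b=4}^n\sum_{j=1}^Np_b^jL_b^j(\hG)+S_n^0(\hG)+Cr_T\log^2T.$$
\end{lem}

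\paragraph{Proof of Lemma \ref{excursion}}
All simulated quantities are taken at $\hG$, which we omit from the notation. The pair $(y_t,u_t)=\zeta_t[u]$ is obtained by evaluating $\zeta_t[\cdot]$, which depends only on the entries of index $t-h,\ldots,t$, at $u$. Let $t\in\mathcal{T}_n$. If $t\in\mathcal{W}_b$ and $I_b^j=1$, then $u$ and $v^{b,j}$ agree on $[t-h,t]$. If $t$ belongs to no selected window, then $u$ and $\bar{v}$ agree on $[t-h,t]$. Accounting for the blocks at both ends, we get
\begin{equation}\label{split}
\sum_{t\in\mathcal{T}_n}\left(c_t(y_t,u_t)-c_t[\bar{v}]\right)\leq\sum_{b=4}^n\sum_jI_b^j\Phi_b^j+Ck=S_n^0+\frac{1}{16}\sum_{b=4}^n\sum_jp_b^j\Phi_b^j+Ck.
\end{equation}
For $t\in\mathcal{B}_a$, we introduce the Jensen gap
$$g_t=\sum_jp_a^jc_t[v^j]-c_t\Big(\sum_jp_a^j\zeta_t[v^j]\Big)\geq0.$$

Fix $b$ and $t\in\mathcal{W}_b$, and set $v^\circ=\sum_jp_b^jv^j$. By point 4 of Lemma \ref{bounds}, $|\bar{v}_s-v_s^\circ|\leq C\delta$ for $t-h\leq s\leq t$. Let $\zeta^\circ=\zeta_t[v^\circ]=\sum_jp_b^j\zeta_t[v^j]$ and $d^j=\zeta_t[v^j]-\zeta^\circ$. Then
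$$\zeta_t[\bar v]=\zeta^\circ+O(\delta),\quad\zeta_t[v^{b,j}]=\zeta^\circ+\phi_b(t)d^j+r^j+O(\delta),$$
where
$$r^j=\Big(\sum_{i=1}^h\left[\phi_b(t-i)-\phi_b(t)\right]\hG_i\left(v_{t-i}^j-v_{t-i}^\circ\right),\ 0\Big).$$
We have $|r^j|\leq Ch/k$ and
\begin{equation}\label{centered}
\sum_jp_b^jd^j=0,\quad\sum_jp_b^jr^j=0.
\end{equation}
The function $\varphi(x)=c_t(\zeta^\circ+x)-c_t(\zeta^\circ)-\nabla c_t(\zeta^\circ)'x$ is convex, nonnegative and vanishes at $0$. Applying (\ref{taylor}) with $r$ and $-r$ gives $\varphi(x+r)+\varphi(x-r)\leq2\varphi(x)+C|r|^{1+\alpha}$. Since $\varphi\geq0$ and $0\leq\phi_b\leq1$, we deduce that
$$\varphi\left(\phi_b(t)d^j+r^j\right)\leq2\varphi(d^j)+C(h/k)^{1+\alpha}.$$
We average this inequality with the weights $p_b^j$. By (\ref{centered}), the linear terms disappear on both sides. Moreover, $\sum_jp_b^j\varphi(d^j)$ is the Jensen gap at time $t$ for the weights $p_b$, so it is at most $g_t+C\delta$. Hence
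$$\sum_jp_b^j\left(c_t[v^{b,j}]-c_t[\bar{v}]\right)\leq2g_t+C(h/k)^{1+\alpha}+C\delta.$$
Each date belongs to at most four windows. Summing over $t\in\mathcal{W}_b$ and over $b$, we obtain
$$\frac{1}{16}\sum_{b=4}^n\sum_jp_b^j\Phi_b^j\leq\frac{1}{2}\sum_{t\in\mathcal{T}_n}g_t+Cr_T\log^2T.$$
Finally, for $t\in\mathcal{B}_b$, we have $c_t[\bar{v}]+g_t\leq\sum_jp_b^jc_t[v^j]+C\delta$. Inserting the last two bounds in (\ref{split}) proves the lemma. $\square$

\subsection{Proof of Theorem \ref{upper}}
The controls are always bounded by $\bar{u}$, and the trajectories of the controllers in $\Pi$ are bounded by Lemma \ref{youla}. Each date thus contributes at most $C$ to the regret. The bound in expectation will therefore follow from the bound in probability. By (\ref{tuning}), the pilot phase contributes at most
$$C(T_0+h)\leq Ck^2\log^7T\leq Cr_T\log^7T.$$

We work on the event of Lemma \ref{epochs} and fix $\pi\in\Pi$. There are at most $C\log^2T$ epochs. It is enough to show that the regret against $\pi$ is at most $Cr_T\log^4T$ in each of them. An epoch in which (\ref{test}) never succeeds has at most six blocks and contributes $O(k)$. Otherwise, let $n$ be the last index for which (\ref{test}) succeeds. The epoch has at most $n+3$ blocks, so the dates outside $\mathcal{T}_n$ contribute $O(k)$. We treat $\mathcal{T}_n$ in three steps, using that $\beta\leq\gamma\leq Cr_T\log^2T$.

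\begin{itemize}
\item We first compare the actual cost with the costs simulated in the model $\hG$. By (\ref{test}) and the validity of the epoch,
$$|S_n^0(\hG)|\leq|\ell_n^0(G)|+\Vert a_n^0\Vert_{V^{-1}}\Vert G-\hG\Vert_V\leq\beta+\gamma.$$
Lemma \ref{excursion} then gives
\begin{equation}\label{step1}
\sum_{t\in\mathcal{T}_n}c_t(y_t,u_t)\leq\sum_{b=4}^n\sum_jp_b^jL_b^j(\hG)+Cr_T\log^2T.
\end{equation}

\item Next, we replace $\hG$ by the model of each policy. Set $\Delta_b^j=L_b^j(\hG)-L_b^j(\Gamma^j)$. By (\ref{scores}),
\begin{equation}\label{identity}
\frac{1}{16}\sum_{b=4}^np_b^j\Delta_b^j=S_n^j(\Gamma^j)-S_n^j(\hG)+\sum_{b=4}^nI_b^j\Delta_b^j.
\end{equation}
Since $\Vert\Gamma^j-\hG\Vert_V=\sqrt{D}\gamma$, the test (\ref{test}) and point 3 of Lemma \ref{bounds} give
$$|S_n^j(\Gamma^j)-S_n^j(\hG)|\leq\sqrt{D}\gamma+Cr_T.$$
The last sum in (\ref{identity}) is small because the two models agree on a policy which is actually played. Indeed, if $I_b^j=1$, then $u=v^j(\hG)$ on $\mathcal{B}_b$. For every $t$ with $[t-2h,t]\subset\mathcal{B}_b$, (\ref{simul}) yields
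$$u_t=\left(\mathbf{M}^j\left[y-\hG u+(\hG-\Gamma^j)u\right]\right)_t=\left(\mathbf{M}^jz^{\Gamma^j}\right)_t=v_t^j(\Gamma^j).$$
If $[t-3h,t]\subset\mathcal{B}_b$, it follows that
$$\zeta_t\left[\hG,v^j(\hG)\right]=(y_t,u_t)=\zeta_t\left[\Gamma^j,v^j(\Gamma^j)\right].$$
At each of the $3h$ other dates of the block, the two simulated costs differ by at most $C/k$, by point 2 of Lemma \ref{bounds}. Hence $\sum_bI_b^j|\Delta_b^j|\leq ChT/k^2\leq Chr_T$. Summing (\ref{identity}) over $j$, we get
\begin{equation}\label{step2}
\sum_{b=4}^n\sum_jp_b^jL_b^j(\hG)\leq\sum_{b=4}^n\sum_jp_b^jL_b^j(\Gamma^j)+Cr_T\log^4T.
\end{equation}

\item Finally, we compare with $\pi$. Let $M^\pi\in\mathcal{M}$ be given by Lemma \ref{youla}, and set $F_t(\Gamma)=c_t[\Gamma,M^\pi z^\Gamma]$. Since $G\in\mathcal{K}$, we can write $G=\sum_j\omega_j\Gamma^j$ for a probability vector $\omega$. Point 4 of Lemma \ref{bounds} gives
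\begin{equation}\label{step3}
\sum_{b=4}^n\sum_jp_b^jL_b^j(\Gamma^j)\leq\sum_{t\in\mathcal{T}_n}\sum_j\omega_jF_t(\Gamma^j)+CNr_T.
\end{equation}
We apply (\ref{affine}) with $\Gamma=G$ and $\widetilde{\Gamma}=\Gamma^j$. The linear terms cancel in the average over $j$. By Lemma \ref{youla} and (\ref{trunc}), we obtain
$$\sum_j\omega_jF_t(\Gamma^j)\leq F_t(G)+Ck^{-1-\alpha}\leq c_t(y_t^\pi,u_t^\pi)+Ck^{-1-\alpha}.$$
\end{itemize}
Together with (\ref{step1}), (\ref{step2}) and (\ref{step3}), this gives
$$\sum_{t\in\mathcal{T}_n}\left[c_t(y_t,u_t)-c_t(y_t^\pi,u_t^\pi)\right]\leq Cr_T\log^4T.$$
Neither the event nor the constant depends on $\pi$, and the theorem follows. $\square$

\subsection{Proof of Theorem \ref{lower}}
Since $2(1+\alpha)/(3+2\alpha)\leq4/5$, we have $T\eps^2\rightarrow\infty$, and Proposition \ref{pathwise} applies. Moreover, for an absolute constant $C$ and $c_0\leq1$,
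$$\frac{2\eps^2}{\sigma^2}(1+\log_2T)(1+\mathcal{V}^*)\leq C\eps^{\frac{3+2\alpha}{1+\alpha}}\,T\log^3T\leq Cc_0^2.$$
We choose $c_0$ so that the right-hand side is at most $1/4$. By Proposition \ref{information}, one of the two values of $\theta$ satisfies $\P_\theta(E_\theta)\leq3/4$. For this value, Proposition \ref{pathwise} gives $\P_\theta(\mathcal{R}_\theta>\eps T/20)\geq1/4$.

Each $W_t$ is a sum of at most $1+\log_2T\leq2\log T$ independent Gaussian increments. Its variance is thus at most $1/(8\log T)$, and the event $\Omega=\{\max_{t\leq T}|W_t|\leq1\}$ has probability at least $1-2T^{-3}$. Using the first assertion of Proposition \ref{pathwise}, we get
$$\E_\theta\left(\mathcal{R}_\theta\1_\Omega\right)\geq\left(\frac{1}{4}-2T^{-3}\right)\frac{\eps T}{20}-\frac{\eps T}{1000}>\frac{\eps T}{100}.$$
The process $W$ is independent of the randomization of the learner. Hence there is a fixed path in $[-1,1]^T$ for which $\E\,\mathcal{R}_\theta\geq\eps T/100$. We have $\Reg_T\geq\mathcal{R}_\theta$ because $\pi_\theta\in\Pi$. The last inequality of the theorem follows from $3(1+\alpha)/(3+2\alpha)\leq6/5$. $\square$

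\subsection{Auxiliary results}
The two lemmas below are known, and we include their short proofs. The first is the approximation of linear controllers used by \citet{SSH}.

\begin{lem}\label{youla}
There is a constant $R=R(\kappa,\rho,d_u,d_y)$ such that, for every $\pi\in\Pi$, some response $M^\pi$ satisfies $\Vert M^\pi\Vert_1\leq R$ and
$$\sup_t\left|u_t^\pi-(M^\pi z)_t\right|+\sup_t\left|y_t^\pi-z_t-(GM^\pi z)_t\right|\leq CT^{-2}.$$
\end{lem}

\paragraph{Proof of Lemma \ref{youla}}
Let $\tilde{x}_t$ be the state under $\pi$ minus the state under zero control. Then $y_t^\pi=H\tilde{x}_t+z_t$, and $X_t=(\tilde{x}_t',s_t')'$ satisfies $X_1=0$ and
$$X_{t+1}=\mathcal{A}_\pi X_t+\begin{pmatrix}BK_\pi\\ B_\pi\end{pmatrix}z_t,\quad u_t^\pi=\begin{pmatrix}K_\pi H&H_\pi\end{pmatrix}X_t+K_\pi z_t.$$
Hence $u_t^\pi=\sum_{i\geq0}M_iz_{t-i}$, with $|M_0|\leq\kappa$ and $|M_i|\leq C\rho^{i-1}$ for $i\geq1$. We take $M^\pi=(M_0,\ldots,M_h)$. The result follows from (\ref{regression}), $|G_i|\leq C\rho^{i-1}$ and $\rho^h\leq T^{-2}$. $\square$

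\bigskip
The second is the bound of \citet{Zin}, with a delay. It holds for arbitrary sequences of functions, in particular when they depend on the previous iterates.

\begin{lem}\label{descent}
Let $f_1,f_2,\ldots$ be convex functions whose subgradients have norm at most $\Lambda$ on a compact convex set $\Theta$ of diameter $d$. The sequence (\ref{ogd}) satisfies $\Vert\theta_{b+1}-\theta_b\Vert\leq\mu\Lambda$ and, for all $n$ and $\theta\in\Theta$,
$$\sum_{b=1}^n\left[f_b(\theta_b)-f_b(\theta)\right]\leq\frac{d^2}{2\mu}+7\mu\Lambda^2n.$$
\end{lem}

\paragraph{Proof of Lemma \ref{descent}}
The projection is $1$-Lipschitz, so $\Vert\tilde{\theta}_{b+1}-\tilde{\theta}_b\Vert\leq\mu\Lambda$. This gives the first assertion, and also $f_b(\theta_b)\leq f_b(\tilde{\theta}_b)+6\mu\Lambda^2$. By convexity and the same property of the projection,
$$f_b(\tilde{\theta}_b)-f_b(\theta)\leq\frac{\Vert\tilde{\theta}_b-\theta\Vert^2-\Vert\tilde{\theta}_{b+1}-\theta\Vert^2}{2\mu}+\frac{\mu\Lambda^2}{2}.$$
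Summing over $b$ ends the proof. $\square$

\end{document}
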